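\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{A short proof of the Tur\'an theorem for cliques in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}
\maketitle

\begin{abstract}
Alon, Kostochka and Shikhelman found the typical maximum number of copies of $K_m$ in an $H$-free subgraph of $G(n,p)$, on both sides of the threshold $p=n^{-1/m_2(H)}$. We give a short proof of their theorem which assumes only its deterministic case $p=1$. It needs no sparse regularity lemma, hypergraph containers or Janson inequality.

The idea is to reveal the extremal subgraph on a few sparse random sets of pairs, and then to replace it by its conditional expectation. After rescaling and truncation this is a dense weighted graph with nearly the same \emph{expected} subgraph densities. Expectations suffice, because the matching lower bound holds with high probability.
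\end{abstract}

\section{Introduction}

Tur\'an's problem asks how many edges an $H$-free subgraph of $K_n$ can have. In its random version the host graph is $G(n,p)$, and the maximum is a random variable $ex(G(n,p),H)$. Its behavior is governed by the \emph{2-density}
$$m_2(H)=\max_{H'\subseteq H,\ v(H')\geq 3}\frac{e(H')-1}{v(H')-2},$$
where by convention $m_2(K_2)=1/2$. We write $a\ll b$ or $b\gg a$ if $a/b\to0$ as $n\to\infty$, and w.h.p.\ stands for ``with probability $1-o(1)$''. The following result is due to Conlon and Gowers, under a balancedness assumption, and to Schacht in general.

\begin{theorem}[\cite{CG,Sc}]\label{thm:edges}
If $\chi(H)=k\geq3$ and $p\gg n^{-1/m_2(H)}$, then w.h.p.
$$ex(G(n,p),H)=\Big(1-\frac1{k-1}+o(1)\Big)\binom n2p.$$
\end{theorem}

One may count cliques in place of edges. Let $ex(G,K_m,H)$ be the largest number of copies of $K_m$ in an $H$-free subgraph of $G$, and write $ex(n,K_m,H)$ when $G=K_n$. The latter function was studied by Alon and Shikhelman \cite{ASh}. For a random host graph, Alon, Kostochka and Shikhelman proved the following.

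\begin{theorem}[{\cite[Theorem 1.2]{AKS}}]\label{thm:main}
Fix $m\geq2$ and a graph $H$ with $\chi(H)=k>m$, and suppose that $\binom nmp^{\binom m2}\to\infty$.
\begin{enumerate}
\item If $m_2(H)\geq m_2(K_m)$ and $p\gg n^{-1/m_2(H)}$, then w.h.p.
$$ex(G(n,p),K_m,H)=(1+o(1))\binom{k-1}{m}\Big(\frac n{k-1}\Big)^mp^{\binom m2}.$$
\item If $m_2(H)>m_2(K_m)$ and $p\ll n^{-1/m_2(H)}$, then w.h.p.
$$ex(G(n,p),K_m,H)=(1+o(1))\binom nmp^{\binom m2}.$$
\end{enumerate}
\end{theorem}

The difficulty lies in the upper bound of Part 1, which for $m=2$ is that of Theorem \ref{thm:edges}. In \cite{AKS} it is derived from the sparse regularity lemma and the counting lemma of Conlon, Gowers, Samotij and Schacht \cite{CGSS}. Samotij and Shikhelman \cite{SS} found a second approach, which extends from $K_m$ to all $2$-balanced graphs. They use the hypergraph container theorem \cite{BMS,ST}, apply Janson's inequality to the cliques not lying in a given container, and take a union bound. The container theorem itself now has short proofs, by Campos and Samotij \cite{CS} and by Nenadov and Pham \cite{NP}.

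Here we prove Theorem \ref{thm:main} directly. The only result we quote is the asymptotic value of $ex(n,K_m,H)$, which both earlier approaches also need. Given the easy lower bound, it is enough to bound the \emph{expectation} of $ex(G(n,p),K_m,H)$ from above. So we need not describe all $H$-free subgraphs of $G(n,p)$. We treat the extremal one as a single random object, and obtain a dense model of it as a conditional expectation (Lemma \ref{lem:model}). The model is given by a formula that makes no reference to the graph being counted, and thus it serves for $H$ and $K_m$ at once. There is no algorithm to analyze and no induction on uniformity.

Several ingredients come from earlier work. Dense models go back to Green and Tao \cite{GT}. Conlon and Gowers \cite{CG} brought them to random graphs, using independent sparse samples and truncated extension counts, as we do. Nenadov \cite{Ne2}, building on \cite{Ne1}, recently simplified the proof of a dense model theorem of Allen, B\"ottcher, Lada and Mergoni Cecchelli. Sampling, a second moment estimate and telescoping appear in his proof as well. His conclusion holds for all subgraphs simultaneously, and it takes a part-by-part fingerprint construction, the deletion method and Janson's inequality. Conditioning on random coordinates until further ones carry little information is the pinning, or correlation rounding, technique of Montanari \cite{Mo} and of Raghavendra and Tan \cite{RT}. The use of it closest to ours is the entropy argument of Kozma and Samotij \cite{KS} for lower tails in $G(n,p)$. In their setting Harris's inequality keeps the conditional edge probabilities below $p$. Here it does not apply, and we count the possible samples instead, much as one counts fingerprints in the container method. For Part 2 we use the usual deletion argument, as in \cite{AKS,SS}, with one computation for the whole range of $p$.

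Section 2 contains three routine estimates, Section 3 the proof of Theorem \ref{thm:main}, and Section 4 a few remarks.

\section{Auxiliary Results}

A \emph{pair} is one of the $N=\binom n2$ edges of $K_n$. Graphs on $[n]$ are identified with sets of pairs, and $\cN(G,J)$ is the number of copies of $J$ in $G$. Throughout, $H$, $k$ and $m$ are fixed, $\chi(H)=k>m\geq2$, and
$$M=\binom nmp^{\binom m2},\qquad \alpha=\binom{k-1}{m}\frac{m!}{(k-1)^m}>0 .$$
Thus the two values in Theorem \ref{thm:main} are $(\alpha+o(1))M$ and $(1+o(1))M$.

Let $J$ be a fixed graph with $r\geq1$ edges, listed in some order. By the definition of the 2-density,
\begin{equation}\label{eq:span}
\text{any $a\geq2$ vertices of $J$ span at most $1+m_2(J)(a-2)$ edges.}
\end{equation}
Let $\phi:V(J)\to[n]$ be a uniformly random injection, and let $x_1,\dots,x_r$ be the images of the edges of $J$. These pairs are distinct, and each of them is uniformly distributed. We write $\E_\phi$ for the average over $\phi$ alone. For a real function $w$ on the pairs put
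$$t(J,w)=\E_\phi\prod_{\ell=1}^rw(x_\ell).$$
In particular $t(K_m,\one_F/p)=\cN(F,K_m)/M$ for every graph $F$ on $[n]$.

We start with two standard variance computations.

\begin{lemma}\label{lem:cliques}
Let $G\sim G(n,p)$ with $M\to\infty$, and let $B=B_n$ be a deterministic graph on $[n]$. Then w.h.p.\ $\cN(G\cap B,K_m)=\cN(B,K_m)p^{\binom m2}+o(M)$.
\end{lemma}

\begin{proof}
The first term on the right is the mean. Pairs of cliques with exactly $a$ common vertices, $2\leq a\leq m$, contribute $O\big(M^2(np^{(a-1)/2})^{-a}\big)$ to the variance, and other pairs contribute nothing. Since $np^{(a-1)/2}\geq np^{(m-1)/2}\geq M^{1/m}$, the variance is $o(M^2)$, and Chebyshev's inequality applies.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $G'\sim G(n,q)$ with $nq^{m_2(J)}\to\infty$, and let $1\leq i\leq r$. For a pair $x$ put
$$Y(x)=\E_\phi\Big[\prod_{\ell<i}\frac{\one_{G'}(x_\ell)}q\ \Big|\ x_i=x\Big].$$
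Then $\E|Y(x)-1|=o(1)$, uniformly in $x$.
\end{lemma}

\begin{proof}
Clearly $\E Y(x)=1$. Take two independent injections, each conditioned to send the $i$th edge to $x$, and let $c$ be the number of pairs common to their lists $x_1,\dots,x_{i-1}$. Then $\E [Y(x)^2]$ is the average of $q^{-c}$. The two images share exactly $b$ vertices outside $x$ with probability $O(n^{-b})$. In that case $b+2$ vertices of $J$ span at least $c+1$ edges, so $c\leq m_2(J)b$ by \eqref{eq:span}. Hence
$$\E [Y(x)^2]\leq1+\sum_{b=1}^{v(J)-2}O\big((nq^{m_2(J)})^{-b}\big)=1+o(1),$$
and the variance of $Y(x)$ tends to $0$.
\end{proof}

Next is the one result that we quote, the Erd\H os--Stone theorem for cliques, followed by its usual consequence for weighted graphs.

\begin{theorem}[{\cite[Proposition 2.2]{ASh}}]\label{thm:dense}
If $\chi(H)=k>m$, then $ex(s,K_m,H)=(\alpha+o(1))\binom sm$ as $s\to\infty$.
\end{theorem}

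\begin{lemma}\label{lem:weighted}
For every $\gamma>0$ there is a constant $C$ such that, for all large $n$ and all $w:E(K_n)\to[0,1]$,
$$t(K_m,w)\leq\alpha+\gamma+C\,t(H,w).$$
\end{lemma}

\begin{proof}
Fix $s\geq v(H)$ with $ex(s,K_m,H)\leq(\alpha+\gamma)\binom sm$. Every graph $\Gamma$ on $s$ vertices, $H$-free or not, satisfies
$$\cN(\Gamma,K_m)\Big/\binom sm\leq\alpha+\gamma+\cN(\Gamma,H).$$
Form $\Gamma$ by choosing a uniformly random $s$-subset of $[n]$ and keeping each pair $x$ inside it independently with probability $w(x)$. Taking expectations gives the lemma with $C=\cN(K_s,H)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We prove one lemma for each side of the threshold. In both we assume that $M\to\infty$.

\begin{lemma}\label{lem:large}
If $p\gg\max\{n^{-1/m_2(H)},n^{-1/m_2(K_m)}\}$, then w.h.p.\ $ex(G(n,p),K_m,H)=(\alpha+o(1))M$.
\end{lemma}

\begin{lemma}\label{lem:small}
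If $m_2(H)>m_2(K_m)$ and $p\ll n^{-1/m_2(H)}$, then w.h.p.\ $ex(G(n,p),K_m,H)=(1+o(1))M$.
\end{lemma}

When $m_2(H)\geq m_2(K_m)$, the maximum in Lemma \ref{lem:large} equals $n^{-1/m_2(H)}$, so this lemma gives Part 1 of the theorem. Lemma \ref{lem:small} is Part 2. The tool for Lemma \ref{lem:large} is the following dense model in expectation.

\begin{lemma}\label{lem:model}
Fix a positive integer $L$. Let $G\sim G(n,p)$ with $p>0$, and let $F\subseteq G$ be a subgraph chosen as an arbitrary function of $G$. There is a random function $w:E(K_n)\to[0,1]$ such that for every fixed nonempty graph $J$ with $np^{m_2(J)}\to\infty$,
$$\big|\E\,t(J,\one_F/p)-\E\,t(J,w)\big|\leq\frac{4e(J)}{\sqrt L}+o(1).$$
\end{lemma}

In outline, we reveal $F$ on $L$ sparse random sets of pairs, one after another, and follow the conditional expectation of $\one_F/p$. This may exceed $1$, since what we see of $F$ can say something about the unseen part of $G$. Step 1 shows that the excess is small. Step 2 finds a round in which the conditional expectation hardly moves. In Step 3 we replace $\one_F/p$ by $w$ one edge of $J$ at a time. The factors not yet replaced can be read from the sample of that round, and then the current factor can be exchanged for its conditional expectation.

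\begin{proof}
Put $\epsilon=L^{-1/2}$. Let $R_1,\dots,R_L$ be copies of $G(n,\epsilon^4)$, independent of each other and of $G$. Their union $R$ contains any given pair with probability at most $L\epsilon^4=\epsilon^2$. For $0\leq j\leq L$ let $\cF_j$ be the $\sigma$-algebra generated by the sets $R_i$ and $F\cap R_i$ with $i\leq j$. Define random functions on the pairs by
$$f=\one_F/p,\qquad f_j=\E[f\mid\cF_j],\qquad w_j=\E[\min(f_L,1)\mid\cF_j].$$
For a random function $h$ on the pairs write $\|h\|=\frac1N\sum_x\E|h(x)|$. We also write $z_+=\max(z,0)$.

\medskip\noindent\textbf{Step 1: Truncation.} We show that $\|f_j-w_j\|\leq3\epsilon$ for all $j$.

For a set $A$ of pairs let $S_A=|G\cap(A\setminus R)|-p|A\setminus R|$. We have $f_j-w_j=\E[(f_L-1)_+\mid\cF_j]\geq0$, and the set $D=\{x:f_L(x)>1\}$ is $\cF_L$-measurable. Therefore
\begin{equation}\label{eq:excess}
pN\|f_j-w_j\|=p\,\E\sum_{x\in D}(f_L(x)-1)=\E\big[|F\cap D|-p|D|\big]\leq\E|G\cap R|+\E S_D .
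\end{equation}
Condition on $R_1,\dots,R_L$ and on $G\cap R$, and denote the conditional expectation by $\E'$. The pairs outside $R$ still belong to $G$ independently with probability $p$. As $\epsilon\leq1$, every fixed $A$ satisfies
$$\E'\exp(\epsilon S_A)\leq\exp\big(pN(e^\epsilon-1-\epsilon)\big)\leq\exp(\epsilon^2pN).$$
The set $D$ is now a function of $F\cap R$, which is a subset of $G\cap R$. So $D$ has at most $2^{|G\cap R|}$ possible values $A$. Using Jensen's inequality and summing over these values,
$$\exp(\epsilon\,\E'S_D)\leq\E'\exp(\epsilon S_D)\leq\sum_A\E'\exp(\epsilon S_A)\leq2^{|G\cap R|}\exp(\epsilon^2pN).$$
Thus $\E'S_D\leq|G\cap R|/\epsilon+\epsilon pN$. Since $\E|G\cap R|\leq\epsilon^2pN$, the right side of \eqref{eq:excess} is at most $(\epsilon^2+2\epsilon)pN\leq3\epsilon pN$.

\medskip\noindent\textbf{Step 2: Choosing the round.} For each pair $x$ the sequence $w_0(x),\dots,w_L(x)$ is a martingale with values in $[0,1]$, so
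$$\sum_{j=0}^{L-1}\E\big[(w_{j+1}(x)-w_j(x))^2\big]=\E[w_L(x)^2]-\E[w_0(x)^2]\leq1 .$$
After averaging over $x$, one of the $L$ summands is at most $1/L=\epsilon^2$. Fix its index $j$, which is not random, and put $w=w_j$. By Cauchy--Schwarz $\|w_{j+1}-w\|\leq\epsilon$, and Step 1 gives
\begin{equation}\label{eq:stable}
\|f_{j+1}-w\|\leq4\epsilon .
\end{equation}

\medskip\noindent\textbf{Step 3: Counting.} Let $r=e(J)$. By telescoping, $\E\,t(J,f)-\E\,t(J,w)=\sum_{i=1}^r\Delta_i$, where
$$\Delta_i=\E\,\E_\phi\Big[(f-w)(x_i)\prod_{\ell<i}f(x_\ell)\prod_{\ell>i}w(x_\ell)\Big].$$
It suffices to show that $|\Delta_i|\leq4\epsilon+o(1)$.

The functions $f$ and $w$ are determined by $G,R_1,\dots,R_j$, so $R_{j+1}$ is independent of $(f,w)$. As the pairs $x_\ell$ are distinct, $\Delta_i$ does not change if each factor $f(x_\ell)$ with $\ell<i$ is multiplied by $\one_{R_{j+1}}(x_\ell)/\epsilon^4$. With $q=\epsilon^4p$ this gives
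$$\Delta_i=\frac1N\sum_x\E\big[(f-w)(x)Z(x)\big],\quad\text{where}\quad
Z(x)=\E_\phi\Big[\prod_{\ell<i}\frac{\one_{F\cap R_{j+1}}(x_\ell)}q\prod_{\ell>i}w(x_\ell)\ \Big|\ x_i=x\Big].$$
Split $Z$ as $\min(Z,1)+(Z-1)_+$.

Both $Z$ and $w$ are $\cF_{j+1}$-measurable. Hence in the contribution of $\min(Z,1)$ we may replace $f$ by $f_{j+1}$. Since $0\leq\min(Z,1)\leq1$, this contribution is at most $4\epsilon$ in absolute value, by \eqref{eq:stable}.

For the other part let $Y$ be as in Lemma \ref{lem:ext}, with $G'=G\cap R_{j+1}\sim G(n,q)$. That lemma applies because $\epsilon$ is fixed. From $F\subseteq G$ and $0\leq w\leq1$ we get $Z\leq Y$ and $|f-w|\leq1+\one_G/p$. Moreover $Y(x)$ involves only pairs other than $x$, so it is independent of $\one_G(x)$. Therefore
$$\E\big[|(f-w)(x)|\,(Z(x)-1)_+\big]\leq\E\big[(1+\one_G(x)/p)\,|Y(x)-1|\big]=2\,\E|Y(x)-1|=o(1),$$
uniformly in $x$. This proves the bound on $\Delta_i$.
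\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
Let $G\sim G(n,p)$, and let $F$ be an $H$-free subgraph of $G$ with the most copies of $K_m$, ties being broken by a fixed rule. Put
$$X=ex(G,K_m,H)/M=t(K_m,\one_F/p).$$
Fix $\gamma>0$ and $L$, and take $C$ from Lemma \ref{lem:weighted} and $w$ from Lemma \ref{lem:model}. The latter applies to both $J=H$ and $J=K_m$. Since $t(H,\one_F/p)=0$, we have $\E\,t(H,w)\leq4e(H)/\sqrt L+o(1)$, and hence
$$\E X\leq\E\,t(K_m,w)+\frac{4\binom m2}{\sqrt L}+o(1)\leq\alpha+\gamma+\frac{4Ce(H)+4\binom m2}{\sqrt L}+o(1).$$
Letting $n\to\infty$, then $L\to\infty$, and then $\gamma\to0$ shows that $\limsup\E X\leq\alpha$.

Now let $B$ be a balanced complete $(k-1)$-partite graph on $[n]$, and put $X_0=\cN(G\cap B,K_m)/M$. Then $\E X_0\to\alpha$, and by Lemma \ref{lem:cliques} w.h.p.\ $X_0=\alpha+o(1)$. As $B$ is $H$-free, $X-X_0$ is nonnegative, and by the above its expectation tends to $0$. By Markov's inequality, w.h.p.\ $X=X_0+o(1)=\alpha+o(1)$.
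\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Put $d=m_2(H)$, and choose $H'\subseteq H$ with $v(H')\geq3$ and $e(H')=1+d(v(H')-2)$. Delete from $G\sim G(n,p)$ all edges that lie in a copy of $H'$. What remains is $H$-free.

Fix a copy $K$ of $K_m$ in $K_n$ and condition on $K\subseteq G$. It is destroyed only if $G$ contains a copy of $H'$ sharing an edge with $K$. Consider such a copy in $K_n$, with $b$ vertices outside $V(K)$ and $c$ edges outside $E(K)$. Applying \eqref{eq:span} to its $v(H')-b\geq2$ vertices in $K$ gives $c\geq db$. Also $c\geq1$, since otherwise $b=c=0$ and $H'\subseteq K_m$, contrary to $d>m_2(K_m)$. For each of the boundedly many choices of $(b,c)$, the conditional expected number of these copies in $G$ is thus
$$O(n^bp^c)=O\big((n^{1/d}p)^c\big)=o(1).$$
So the expected number of destroyed copies of $K_m$ is $o(M)$, and by Markov's inequality w.h.p.\ only $o(M)$ are destroyed. By Lemma \ref{lem:cliques} with $B=K_n$, w.h.p.\ $G$ has $(1+o(1))M$ copies of $K_m$ in all. This gives both the lower and the upper bound.
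\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}
\item Lemma \ref{lem:model} requires no balancedness of $J$. In particular, for $m=2$ the argument derives Theorem \ref{thm:edges}, for every non-bipartite $H$, from the Erd\H os--Stone theorem alone.

\item Lemma \ref{lem:model} compares only expectations. This is all that Theorem \ref{thm:main} needs, but the proof as written does not give the exponentially small failure probabilities that containers or the theorem of \cite{Ne2} provide for edge counts.

\item The paper \cite{AKS} also constructs graphs $H$ with $\chi(H)=m+1$ and $m_2(H)<m_2(K_m)$, and shows that for them the transition occurs later than $n^{-1/m_2(H)}$. These results are separate from Theorem \ref{thm:main} and are not reproved here. For such $H$, Lemma \ref{lem:large} still covers $p\gg n^{-1/m_2(K_m)}$. Smaller $p$ are treated in \cite{SS} by containers for families of cliques. We do not know whether sampling cliques in place of pairs gives an equally short proof in that range.
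\end{itemize}

\end{document}
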